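# Persistence of arithmetic level statistics in a modified Artin's billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bottom wall of Artin's billiard is deformed by an amount $\delta=1-c_p$, and the first $n$ unfolded levels are compared with those of the arithmetic billiard. We prove that the mean change of the level spacings is $O(|\delta|n^{15/16+\varepsilon})$. Under the generalized Lindelöf hypothesis the exponent becomes $3/4$. A transition from Poissonian to GOE statistics therefore needs at least $|\delta|^{-16/15+o(1)}$ levels, or $|\delta|^{-4/3+o(1)}$ under that hypothesis. Conversely, the root mean square level velocity is unconditionally at least $n^{3/4-\varepsilon}$. Under the Lindelöf hypothesis and a non-clustering condition, the distance between the two spectral staircases obeys the finite size scaling law $|\delta|n^{3/4+o(1)}$.

## I. Introduction

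Chaotic systems with time reversal symmetry are expected to have GOE level statistics [2]. Arithmetic billiards are an exception: their spacings appear to be Poissonian [3]. It is natural to ask how large a deformation is needed to remove this anomaly.

Csordás, Graham, Szépfalusy and Vattay [1] studied this question for Artin's billiard with a nongeodetic wall. They fitted Brody distributions to about 2000 levels and found finite size scaling of the small Brody parameters near the arithmetic point, in the variable $\delta n^{1.25}$. They left a quantitative theory open. Orel [4] has recently followed the crossover numerically in another arithmetic triangle, using several hundred thousand levels.

For generic chaotic billiards, semiclassical arguments give a level velocity variance growing as the $3/2$ power of the energy [5]. This suggests $\delta n^{3/4}$ as the variable that governs changes of order one. The exponent $3/4$ is thus a known heuristic. The only rigorous estimate we know is the min–max bound, which controls the spectrum for $|\delta|n\ll1$, while individual levels have been guaranteed to stay within a mean spacing by crude comparison alone.

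In this paper we pass the min–max scale by a power of $n$ unconditionally, and we reach the scale $n^{-3/4}$ under the Lindelöf hypothesis. The difficulty lies in the matrix elements between *neighbouring* levels. Work on quantum variance [6] and effective quantum unique ergodicity [7] concerns diagonal elements. We bound the largest element near the diagonal in a typical row, using Watson's formula [8] and a large sieve on $GL(4)$. The sieve method is due to Duke and Kowalski, and its Schur polynomial form to Thorner, Zaman and Humphries [9].

In Sec. II the deformation is converted into a change of density on the modular surface. Sec. III contains the theorems and their proofs, and Sec. IV the conclusions. Throughout, $\varepsilon>0$ is arbitrarily small and implied constants may depend on it. It may change from line to line, except in Sec. III D.

## II. Geometrical treatment

The billiard of [1] is
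$$\Omega_\delta=\{0<x<\tfrac12,\ y>1-R+\sqrt{R^2-x^2}\},\qquad 1/R=c_p=1-\delta .$$
We take $|\delta|\le\frac12$. Let $A_\delta$ be the area for $d\mu=dx\,dy/y^2$. Let $\lambda_j(\delta)$ be the ordered Dirichlet eigenvalues of $H=-y^2(\partial_x^2+\partial_y^2)$, and put
$$\nu_j(\delta)=\lambda_j(\delta)A_\delta/A_0 .$$

The modular surface $X=SL_2(\mathbb Z)\backslash\mathbb H$ is the double of $\Omega_0$. The eigenfunctions at $\delta=0$ are its odd Maass cusp forms $\psi_j$. We choose them real, orthonormal on $X$, and Hecke eigenfunctions with eigenvalues $a_j(m)$. Their Laplace eigenvalues are $\lambda_j=\frac14+t_j^2\sim24j$, with $t_j>0$. We write $g_{jk}=\int_Xg\psi_j\psi_k\,d\mu$.

Let $\Phi_\delta:\Omega_0\to\Omega_\delta$ be the conformal map preserving the three vertices, and set
$$\rho_\delta=\frac{|\Phi_\delta'|^2y^2}{(\operatorname{Im}\Phi_\delta)^2},\qquad w_\delta=\frac{A_0}{A_\delta}\rho_\delta-1,\qquad u=\partial_\delta w_\delta|_{\delta=0}.$$
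Extend these functions evenly to $X$. Then $w_0=0$, and $w_\delta$ has mean zero. Since the Dirichlet integral is conformally invariant, the $\nu_j(\delta)$ are the eigenvalues of
$$H\psi=\nu(1+w_\delta)\psi,\qquad\psi\text{ odd on }X. \tag{1}$$

Let $r$ be the smaller of 1 and the distance on $X$ to the corner $z_0=e^{i\pi/3}$. Let $\Pi_{>F}$ be the spectral projection of $L^2(X)$ onto $H>\frac14+F^2$.

**Lemma 1.** *For each $\varepsilon$ there is $\delta_0>0$ such that for $|\delta|\le\delta_0$ the functions $g=w_\delta/\delta$, $\partial_\delta w_\delta$, $\partial_\delta^2w_\delta$ satisfy*
$$|g|+r|\nabla g|\ll r^{-\varepsilon}, \tag{2}$$
$$|\langle g\phi,\phi'\rangle|\ll\|H^\varepsilon\phi\|\,\|H^\varepsilon\phi'\|\quad(\phi,\phi'\text{ odd}), \tag{3}$$
$$\|\Pi_{>F}g\|\ll F^{-1+\varepsilon}\quad(F\ge1). \tag{4}$$
*Moreover $u=c_0\log r+c_1+O(r\log(2/r))$ near $z_0$, with $c_0\ne0$.*

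*Proof.* The domain $\Omega_\delta$ is a circular arc triangle with angles $\alpha,\pi/2,0$, where $\cos\alpha=(1-\delta)/2$. Hence $\Phi_\delta$ is Klein's function $J$ followed by a ratio of solutions of the hypergeometric equation with exponent differences $\alpha/\pi,\frac12,0$ [10]. The solutions, and the normalization fixed by the vertices, are analytic in $\delta$.

Away from $z_0$ and $\infty$, the map is jointly analytic up to the boundary, with nonzero derivative. This includes the vertex $i$, whose angle is unchanged.

In the cusp, $\Phi_\delta(z)=z+\eta_\delta(e^{2\pi iz})$ with $\eta$ jointly analytic. So $\rho_\delta$, its $\delta$-derivatives and their hyperbolic gradients are bounded there.

Near $z_0$ put $a=3\alpha/\pi$. Then $\Phi_\delta$ is a Möbius image of $(z-z_0)^a$ times a nonvanishing analytic function. Thus
$$\rho_\delta=|z-z_0|^{2a-2}\,\mathcal G\big(\delta,z,(z-z_0)^a\big)$$
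with $\mathcal G$ positive and real analytic. Each $\delta$-derivative costs a factor $\log(2/r)$, the operator $r\nabla$ costs a bounded factor, and $a=1+O(\delta)$. This proves (2); for $w_\delta/\delta$, integrate in $\delta$. It also gives the expansion of $u$, with $c_0=2a'(0)\neq0$.

The function $r^{-\varepsilon}$ is bounded away from $z_0$ and lies in $L^{1/\varepsilon}$ near it. Hölder's inequality and the local Sobolev embedding $W^{\varepsilon,2}\subset L^{2/(1-\varepsilon)}$ then give (3).

For (4), split $g$ by a smooth cutoff at $r\asymp1/F$. The inner part has $L^2$ norm $O(F^{-1+\varepsilon})$. The outer part has gradient of $L^2$ norm $O(F^\varepsilon)$, so its projection is also $O(F^{-1+\varepsilon})$. ∎

## III. Level statistics and scaling properties

The unfolded levels are $\xi_j(\delta)=A_\delta\lambda_j(\delta)/4\pi=\nu_j(\delta)/24$, and their spacings are $s_j=\xi_{j+1}-\xi_j$. Let $N_\delta(E)=\#\{j:\nu_j(\delta)<E\}$. We use two measures of the distance from the arithmetic spectrum:
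$$G(n,\delta)=\frac1n\sum_{j\le n}|s_j(\delta)-s_j(0)|,$$
$$D(n,\delta)=\frac1{24n}\operatorname{meas}\{E\le24n:N_\delta(E)\ne N_0(E)\}.$$

Below, $f$ denotes an $L^2$-normalized even Hecke–Maass cusp form or an Eisenstein series on the critical line, with spectral parameter $t_f\ge0$. In the Eisenstein case, $L(\frac12,\psi_j\times\psi_k\times f)$ means $|L(\frac12+it_f,\psi_j\times\psi_k)|^2$.

Two unproved hypotheses are used, only where stated.

**(GLH)** $L(\frac12,\psi_j\times\psi_k\times f)\ll(t_j+t_k+t_f)^\varepsilon$.

**(NC)** $\sum_{j\ne k;\ \lambda_j,\lambda_k\le\Lambda}|\lambda_j-\lambda_k|^{-1}\ll\Lambda^{1+\varepsilon}$.

The first is a case of the generalized Lindelöf hypothesis. The second is a non-clustering condition that holds almost surely for a Poisson process.

**Theorem 1.** *Let $\theta=15/16$, or $\theta=3/4$ if (GLH) holds. For all $n\ge1$ and $|\delta|\le\frac12$,*
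$$G(n,\delta)+D(n,\delta)\ll|\delta|\,n^{\theta+\varepsilon}.$$

**Theorem 2.** *(a) Let $v_j$ be the right derivative of $\xi_j(\delta)$ at $0$. Unconditionally, for large $n$,*
$$\frac1n\sum_{j\le n}v_j^2\gg n^{3/2-\varepsilon}.$$
*(b) Assume (GLH) and (NC), and fix $\varepsilon_0>0$. As $n\to\infty$, uniformly for $0<|\delta|\le n^{-3/4-\varepsilon_0}$,*
$$D(n,\delta)=|\delta|\,n^{3/4+o(1)}.$$

Let $I_{n,\delta}(s)$ be the cumulative distribution of the first $n$ spacings. Let $\beta_n(\delta)\in[0,1]$ minimize $\int_0^\infty(I_{n,\delta}-I^\beta)^2ds$, where $I^\beta$ is the cumulative Brody distribution.

**Corollary.** *Fix $\varepsilon_0>0$. If $|\delta_n|\le n^{-\theta-\varepsilon_0}$, then $\int_0^\infty|I_{n,\delta_n}-I_{n,0}|\,ds\to0$. If in addition the arithmetic spacing distribution tends to the Poisson law, then $\beta_n(\delta_n)\to0$.*

*Proof.* The integral is at most $G(n,\delta_n)$, and the two least squares functionals differ by at most $2G$. Since $1-I_{n,0}(s)\ll1/s$, convergence of $I_{n,0}$ to $1-e^{-s}$ holds in $L^2$. The functionals therefore converge uniformly in $\beta$ to a continuous function whose only zero is $\beta=0$. ∎

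Including the lower order Weyl terms in the unfolding changes $G$ by $O(n^{-1/2}\log n)$, so it does not affect the Corollary.

### A. Matrix elements between nearby levels

Let $T$ be large. Call $(j,k)$ a *close pair* if $T/2\le t_j\le3T$ and $|t_j-t_k|\le2$. The case $j=k$ is allowed.

**Lemma 2.** *Let $\mathcal S$ be any set of $O(T^2)$ close pairs. If $1\le F\le T$ and $t_f\le F$, then*
$$\sum_{(j,k)\in\mathcal S}|L(\tfrac12,\psi_j\times\psi_k\times f)|^8\ll T^{8+\varepsilon}F^8 .$$

*Proof.* Forms of level one are not dihedral, and distinct ones are not twists of each other. So $\psi_j\boxtimes\psi_k$ is cuspidal on $GL(4)$ for $j\ne k$ [11], and $\operatorname{sym}^2\psi_j$ is cuspidal on $GL(3)$ [12].

The representation $\operatorname{sym}^2\psi_j$ determines $j$ [11]. The exterior square of $\psi_j\boxtimes\psi_k$ has the Satake parameters of $\operatorname{sym}^2\psi_j\boxplus\operatorname{sym}^2\psi_k$. By uniqueness of isobaric decompositions [12], $\psi_j\boxtimes\psi_k$ therefore determines $\{j,k\}$.

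Let $\mathcal F$ be either of the two families of distinct cuspidal representations obtained from $\mathcal S$. Its members have level one, trivial central character and imaginary archimedean parameters.

*The large sieve.* Let $\omega=(\omega_p)$ assign a partition to each prime, almost always the empty one. Put $\|\omega\|=\prod p^{|\omega_p|}$. Let $\chi_\omega(\pi)$ be the product over $p$ of the Schur polynomials $s_{\omega_p}$ of the Satake parameters of $\pi$. Cauchy's identity reads
$$L(s,\pi\times\pi')=\sum_\omega\chi_\omega(\pi)\chi_\omega(\pi')\|\omega\|^{-s}. \tag{5}$$
We claim that for $1\le Y\le T^{20}$ and any coefficients $c_\omega$,
$$\sum_{\pi\in\mathcal F}\Big|\sum_{\|\omega\|\le Y}c_\omega\chi_\omega(\pi)\Big|^2\ll T^\varepsilon\big(Y+|\mathcal F|T^6\big)\sum_\omega|c_\omega|^2. \tag{6}$$

By duality and positivity, it is enough to bound the norm of the matrix
$$\sum_\omega\chi_\omega(\pi)\overline{\chi_\omega(\pi')}e^{-\|\omega\|/Y}=\frac1{2\pi i}\int_{(2)}L(s,\pi\times\tilde\pi')\Gamma(s)Y^s\,ds .$$
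For $GL(4)$, the archimedean parameters of $\pi$ are $\pm i(t_j+t_k)$ and $\pm i(t_j-t_k)$. So four of the sixteen parameters of $\pi\times\tilde\pi'$ are bounded, and its analytic conductor is $O(T^{12})$. For $GL(3)$ it is $O(T^8)$.

Li's theorem [13] bounds these $L$-functions by $O(T^\varepsilon)$ on $\operatorname{Re}s=1+\varepsilon$, and bounds their residues at 1 in the same way. By convexity they are $O(T^{6+\varepsilon}(1+|s|)^9)$ on $\operatorname{Re}s=\varepsilon$. Moving the contour to that line crosses a pole only when $\pi=\pi'$. The entries are thus $O(T^\varepsilon Y\mathbf 1_{\pi=\pi'}+T^{6+\varepsilon})$, and summing along a row proves (6).

*The moment.* The function $L(s)=L(s,\pi\times f)$ is entire and self-dual. Its analytic conductor is $O(q)$, with $q=T^4F^4$ for $GL(4)$ and $q=T^4F^2$ for $GL(3)$. The fourth power has root number $+1$. Writing $\gamma$ for the gamma factor, we get [14, Thm. 5.3]
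$$L(\tfrac12)^4=\frac1{\pi i}\int_{(3)}L(\tfrac12+s)^4\,\frac{\gamma(\frac12+s)^4}{\gamma(\frac12)^4}\,e^{s^2}\frac{ds}s .$$
The gamma ratio is $O(q^{2\operatorname{Re}s}e^{C|s|})$.

Expand $L^4$ by (5), with $\pi'=f^{\boxplus4}$. The terms with $\|\omega\|>Y=q^2T^\varepsilon$ are negligible, as one sees by moving the contour far to the right. For the other terms move it to $\operatorname{Re}s=\varepsilon$, and apply the Cauchy–Schwarz inequality and (6) with
$$c_\omega=\chi_\omega(f^{\boxplus4})\|\omega\|^{-1/2-s}.$$
By (5) and [13], $\sum|c_\omega|^2\le L(1+2\varepsilon,f\times\tilde f)^{16}\ll T^\varepsilon$. Hence
$$\sum_{\pi\in\mathcal F}|L(\tfrac12,\pi\times f)|^8\ll T^\varepsilon(q^2+T^8).$$
This settles the pairs with $j\ne k$.

For $j=k$ the triple product equals $L(\frac12,\operatorname{sym}^2\psi_j\times f)L(\frac12,f)$. Convexity gives $|L(\frac12,f)|^8\ll F^{4+\varepsilon}$, and here $q^2F^4=T^8F^8$. ∎

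Put
$$M_j=\max\{|(w_\delta)_{jk}|:|t_k-t_j|\le2\}.$$

**Lemma 3.** *For $|\delta|\le\delta_0$,*
$$\sum_{T/2\le t_j\le3T}M_j\ll|\delta|T^{2\theta+\varepsilon}.$$
*Under (GLH), each of these $M_j$ is $O(|\delta|T^{-1/2+\varepsilon})$, and $u_{jj}\ll T^{-1/2+\varepsilon}$.*

*Proof.* Watson's formula [8] states that $|\langle\psi_j\psi_k,f\rangle|^2$ is a constant multiple of
$$\frac{\Lambda(\frac12,\psi_j\times\psi_k\times f)}{\Lambda(1,\operatorname{ad}\psi_j)\Lambda(1,\operatorname{ad}\psi_k)\Lambda(1,\operatorname{ad}f)},$$
where $\Lambda$ is the completed $L$-function. For Eisenstein series, Rankin–Selberg unfolding gives the same formula with $|\Lambda(1+2it_f)|^2$, the completed zeta function, as the last factor.

The finite parts of the denominator are $\gg T^{-\varepsilon}$ [14, 15]. The gamma factors give a constant times
$$\frac{\prod_{\pm,\pm}\big|\Gamma\big(\frac14+\frac i2(t_f\pm t_j\pm t_k)\big)\big|^2}{|\Gamma(\frac12+it_j)\Gamma(\frac12+it_k)\Gamma(\frac12+it_f)|^2}\ll\prod_{\pm,\pm}(1+|t_f\pm t_j\pm t_k|)^{-1/2}.$$
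For close pairs and $t_f\le T/2$ we obtain
$$|\langle\psi_j\psi_k,f\rangle|^2\ll\frac{|L(\frac12,\psi_j\times\psi_k\times f)|}{T^{1-\varepsilon}(1+t_f)}. \tag{7}$$

Let $\Pi_F$ project onto the even spectrum with $F/2<t_f\le F$, for $F=2,4,\dots,F_*$, where $T/4<F_*\le T/2$. Let $\Pi_1$ correspond to $0\le t_f\le1$. Each range has spectral measure $O(F^2)$.

The function $w_\delta$ is even and has mean zero. By (4) and the bound $\|\psi_j\|_\infty\ll t_j^{1/2}$ [16], its part above $F_*$ contributes $O(|\delta|T^{-1/2+\varepsilon})$ to any matrix element. For the other parts, (2) and (4) give
$$|(w_\delta)_{jk}|^2\ll\delta^2T^\varepsilon\Big(T^{-1}+\sum_FF^{-2}\|\Pi_F(\psi_j\psi_k)\|^2\Big). \tag{8}$$

Under (GLH), (7) yields $\|\Pi_F(\psi_j\psi_k)\|^2\ll FT^{-1+\varepsilon}$. This proves the conditional bounds for $w_\delta$. The same argument applies to $u$.

For the unconditional bound, choose for each $j$ an index $k(j)$ attaining $M_j$. There are only $O(T^2)$ pairs $(j,k(j))$. Lemma 2 and Hölder's inequality give
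$$\sum_j|L(\tfrac12,\psi_j\times\psi_{k(j)}\times f)|\ll(T^2)^{7/8}\,T^{1+\varepsilon}F=T^{11/4+\varepsilon}F .$$
By (7),
$$\sum_j\|\Pi_F(\psi_j\psi_{k(j)})\|^2\ll F^2T^{7/4+\varepsilon}.$$
Now (8) gives $\sum_jM_j^2\ll\delta^2T^{7/4+\varepsilon}$, and hence $\sum_jM_j\ll|\delta|T^{15/8+\varepsilon}$. ∎

### B. Proof of Theorem 1

All the domains contain a fixed disc, so $\xi_{n+1}(\delta)\ll n$ uniformly. Thus $G$ and $D$ are bounded, and we may assume $|\delta|\le\delta_0$.

We use the Birman–Schwinger principle. By (1), $N_\delta(E)$ is the negative index of the quadratic form $H-E-Ew_\delta$ on odd functions. For $E$ outside the arithmetic spectrum, this is also the negative index of $S-K$, where
$$S=\operatorname{sign}(H-E),\qquad K=E\,|H-E|^{-1/2}w_\delta|H-E|^{-1/2}.$$
If $\|K\|<1$, then $S-K$ is negative definite on $\ker(S+1)$ and positive definite on $\ker(S-1)$. In that case $N_\delta(E)=N_0(E)$.

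Let $T^2\le E\le4T^2$. Let $P$ project onto the levels with $|\lambda_j-E|\le T$, and put $Q=1-P$. Any two levels in the range of $P$ form a close pair. Let $d(E)$ be the distance from $E$ to the arithmetic spectrum. From (3),
$$\|QKQ\|\ll|\delta|T^{1+\varepsilon},\qquad\|PKQ\|\ll|\delta|T^{3/2+\varepsilon}d(E)^{-1/2}. \tag{9}$$
In the range of $P$ we have $|(w_\delta)_{jk}|\le\sqrt{M_jM_k}$. Therefore
$$|K_{jk}|\le b_jb_k,\qquad b_j^2=\frac{EM_j}{|\lambda_j-E|},\qquad\|PKP\|\le\sum_jb_j^2 . \tag{10}$$

We claim that
$$\operatorname{meas}\{E\in[T^2,4T^2]:N_\delta(E)\ne N_0(E)\}\ll|\delta|T^{2+2\theta+\varepsilon}. \tag{11}$$
This is trivial unless $\eta=|\delta|T^{3/2+\varepsilon}$ is smaller than a suitable constant. In that case both norms in (9) are below $\frac18$, except where $d(E)\ll\eta^2$. The exceptional set has measure $O(T^2\eta^2)$, which is acceptable.

For the remaining block, let $M=4T^2\sum_jM_j$, summed over the $N\ll T^2$ levels with $T/2\le t_j\le3T$. Remove all $E$ within $M/N$ of one of these levels. This removes measure at most $2M$.

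The terms of $\sum b_j^2$ with $|\lambda_j-E|\ge8M$ add up to at most $\frac18$. The sum of the other terms has integral at most $2M\log(8N)$ over the remaining set. By Markov's inequality, $\|PKP\|\le\frac14$ outside a set of measure $O(M\log T)$. Lemma 3 now proves (11). No assumption on multiplicities has been used.

The numbers $1/\nu_j(\delta)$ are the eigenvalues of the compact operator
$$H^{-1/2}(1+w_\delta)H^{-1/2}, \tag{12}$$
which by (3) is continuously differentiable in norm. So any bounded range of $E$ contributes $O(|\delta|)$. Summing (11) over dyadic $T$ gives the bound for $D$.

Finally, $24s_j(\delta)$ is the measure of $\{E:N_\delta(E)=j\}$. A given $E$ belongs to at most two of the symmetric differences $\{N_\delta=j\}\triangle\{N_0=j\}$, and to none if $N_\delta(E)=N_0(E)$. Hence $G(n,\delta)\ll D(Cn,\delta)$ for a constant $C$. ∎

### C. Proof of Theorem 2(a)

Apply first order perturbation theory to (12). On each eigenspace, the $v_j$ are the eigenvalues of the matrix $-\lambda_ju_{jk}/24$. Their squares add up to at least the sum of the squared diagonal entries. Since $\lambda_j\sim24j$, it suffices to prove
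$$\sum_{\lambda_j\le2n}(\lambda_ju_{jj})^2\gg n^{5/2-\varepsilon}. \tag{13}$$
We do this by showing that $u_{jj}$ is correlated with many Hecke eigenvalues.

Choose a real $\kappa\in C_c^\infty((0,1))$ with
$$\int\kappa(v)\,dv=\int\kappa(v)v\,dv=0,\qquad\int\kappa(v)v\log v\,dv=1,$$
and put
$$\mathcal K(z,z')=T^2\kappa\big(T\sinh\tfrac12\operatorname{dist}(z,z')\big).$$
This kernel is smooth on the scale $1/T$, has bounded $L^1$ norm, and has integral zero. Its Selberg transform therefore satisfies, for every $A$,
$$|h(t_j)|\ll_A(\lambda_j/T^2)(1+\lambda_j/T^2)^{-A}. \tag{14}$$

Let $Z(m)=\sum_jh(t_j)a_j(m)u_{jj}$. Apply the Hecke operator and the projection onto odd functions to the pre-trace formula [17]. The odd spectrum is discrete, and we obtain
$$4\sqrt m\,Z(m)=\int_Xu(z)\Big[\sum_{\det\gamma=m}\mathcal K(z,\gamma z)-\sum_{\det\gamma=-m}\mathcal K(z,\gamma\bar z)\Big]d\mu, \tag{15}$$
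where $\gamma$ runs over integer matrices.

Take $m=\ell^2+\ell+1$ such that $b=T/(2\sqrt m)$ lies in $[B,2B]$. The constant $B\ge1$ is fixed below. There are $\asymp T$ such $m$. None is a square, and $4m=\tau_0^2+3$ with $\tau_0=2\ell+1$.

We unfold (15) over conjugacy classes. Those of trace $\tau$ correspond to classes of integral binary quadratic forms of discriminant $\Delta=\tau^2-4\det\gamma$. The case $\Delta=0$ does not occur. There are four kinds of terms.

*(i) Hyperbolic elements and glide reflections.* If $\det\gamma=m$ and $\Delta>0$, the argument of $\kappa$ is at least $b\sqrt\Delta\ge1$. If $\det\gamma=-m$ and $\tau\ne0$, it is at least $b|\tau|\ge1$. These terms vanish.

*(ii) Reflections: $\det\gamma=-m$, $\tau=0$.* Their axes are closed geodesics of discriminant $4m$. By the class number formula, the total length is $O(T^{1+\varepsilon})$. In Fermi coordinates $(l,p)$ about an axis, the integral is
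$$T^2\iint\kappa(T\sinh|p|)\cosh p\;u(l,p)\,dp\,dl .$$
Since $\int\kappa=0$, we may subtract $u(l,0)$ wherever $r(l,0)\ge2/T$. By (2), that part of a unit segment contributes
$$O\Big(\int_{r\ge2/T}r^{-1-\varepsilon}\,dl\Big)=O(T^\varepsilon).$$
The rest of the segment contributes $O(T^2\int_{r\le3/T}r^{-\varepsilon}d\mu)=O(T^\varepsilon)$. The total is $O(T^{1+\varepsilon})$.

*(iii) Elliptic elements with $|\tau|<\tau_0$.* Here $|\Delta|\ge\tau_0(\tau_0-|\tau|)$. Up to a bounded factor, a class with fixed point $z_\gamma$ contributes
$$T^2\int_{\mathbb H}\kappa\big(b\sqrt{|\Delta|}\sinh\operatorname{dist}(z,z_\gamma)\big)u(z)\,d\mu. \tag{16}$$
The integrand is supported in a ball of radius $O(|\Delta|^{-1/2})$. With $u$ replaced by 1 the integral is $O(\Delta^{-2})$, because $\int\kappa v\,dv=0$.

If $r(z_\gamma)\ge|\Delta|^{-1/4}$, subtract $u(z_\gamma)$. Then (2) bounds (16) by $T^2|\Delta|^{-5/4+\varepsilon}$. There are $O(|\Delta|^{1/2+\varepsilon})$ classes.

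Otherwise (16) is $O(T^2|\Delta|^{-1+\varepsilon})$. Such a class has a representative form $(A_1,A_2,A_3)$ with a root within $|\Delta|^{-1/4}$ of $z_0$. This confines $|A_2|$ to an interval of length $O(|\Delta|^{1/4})$. Since $4A_1A_3=A_2^2-\Delta$, the divisor bound leaves $O(|\Delta|^{1/4+\varepsilon})$ classes.

Each trace thus contributes $O(T^2|\Delta|^{-3/4+\varepsilon})$. Summing over $\tau$ gives $O(T^{3/2+\varepsilon})$.

*(iv) Elliptic elements with $|\tau|=\tau_0$.* Now $\Delta=-3$, and the fixed point is equivalent to $z_0$. These classes contribute a positive constant times (16). By the expansion of $u$ in Lemma 1 and the choice of $\kappa$, the expression (16) equals
$$T^2\,\frac{2\pi c_0+o(1)}{3b^2}\qquad(b\to\infty).$$

Fix $B$ so large that this is $\gg T^2$ in modulus. For large $T$, the terms (iv) then dominate, and $|Z(m)|\gg T$ for all our $m$.

The dual form of the spectral large sieve [17] states that, for $U\ge T$,
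$$\sum_{m\le T^2}\Big|\sum_{t_j\le U}c_ja_j(m)\Big|^2\ll U^{2+\varepsilon}\sum_j|c_j|^2 .$$
By (14), the terms of $Z(m)$ with $t_j>U=T^{1+\varepsilon}$ are negligible. Using (14) once more,
$$T^3\ll\sum_m|Z(m)|^2\ll1+T^{-2+O(\varepsilon)}\sum_{t_j\le U}(\lambda_ju_{jj})^2 .$$
Taking $U=\sqrt n$ proves (13). ∎

### D. Proof of Theorem 2(b)

Theorem 1 gives the upper bound. For the lower bound, fix $\varepsilon<\min(\varepsilon_0,1)/20$ and put $\eta=|\delta|n^{3/4}\le n^{-\varepsilon_0}$.

By Lemma 3, $\lambda_j|u_{jj}|\ll\lambda_j^{3/4+\varepsilon}$. Together with (13), this shows that $\gg n^{1-3\varepsilon}$ indices satisfy
$$\lambda_j\le2n,\qquad\lambda_j|u_{jj}|\ge n^{3/4-\varepsilon}.$$
These eigenvalues tend to infinity with $n$. By (NC), all but $O(n^{1-4\varepsilon})$ of the indices also satisfy
$$\sum_{k\ne j,\ \lambda_k\le24n}|\lambda_k-\lambda_j|^{-1}\le n^{5\varepsilon}. \tag{17}$$

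For such a $j$, consider the interval of energies
$$E=\lambda_j-\sigma\,\delta\lambda_ju_{jj},\qquad\tfrac14\le\sigma\le\tfrac12 .$$
On it, $\eta n^{-\varepsilon}\ll|E-\lambda_j|\ll\eta n^\varepsilon=o(n^{-5\varepsilon})$. By (17), the intervals belonging to different $j$ are disjoint, and $|\lambda_k-E|\ge\frac12|\lambda_k-\lambda_j|$ for $k\neq j$.

Lemma 1 gives $(w_\delta)_{jj}=\delta u_{jj}+O(\delta^2n^\varepsilon)$, and the error is $o(|\delta u_{jj}|)$. Hence
$$(S-K)_{jj}=S_{jj}\Big(1-\frac{1+o(1)}\sigma\Big).$$
This entry has the sign opposite to $S_{jj}$, and its modulus is at least $\frac12$.

Let $K'$ be $K$ with the single entry $K_{jj}$ deleted. Use (9) and (10) with $T=\sqrt E$. By Lemma 3 and (17),
$$b_j^2\ll n^{2\varepsilon},\qquad\sum_{k\ne j}b_k^2\ll\eta n^{6\varepsilon}.$$
So $\|PK'P\|\ll\eta^{1/2}n^{4\varepsilon}=o(1)$. Since $d(E)\gg\eta n^{-\varepsilon}$, the norms in (9) are also $o(1)$.

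Thus $S-K$ differs by an operator of norm $o(1)$ from a diagonal operator whose entries have modulus at least $\frac12$. The signs of those entries agree with those of $S$, except at $j$. It follows that $N_\delta(E)=N_0(E)\pm1$ on the whole interval.

The intervals have total length $\gg n^{1-3\varepsilon}\cdot\eta n^{-\varepsilon}$. Therefore $D(n,\delta)\gg\eta n^{-4\varepsilon}$. ∎

## IV. Conclusions

The spacing distribution of the modified Artin's billiard stays asymptotically equal to the arithmetic one for up to $|\delta|^{-16/15+\varepsilon}$ levels. Under (GLH) this range extends to $|\delta|^{-4/3+\varepsilon}$. If the arithmetic spacings are Poissonian, these are lower bounds for the scale $n^{**}$ of [1], at which the Brody parameter is expected to rise towards its GOE value.

The exponent $3/4$ cannot be lowered for the motion of the levels. This holds unconditionally for the velocities, and under (GLH) and (NC) for the staircase distance $D$.

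We have not proved Poisson statistics at $\delta=0$, GOE statistics for $\delta\neq0$, or a change in the spacing *distribution* at $|\delta|\asymp n^{-3/4}$. The exponents fitted in [1] describe Brody parameters that tend to zero with $\delta$, and our estimates neither confirm nor exclude them. The gap between $15/16$ and $3/4$ comes entirely from Lemma 2.

## References

[1] A. Csordás, R. Graham, P. Szépfalusy and G. Vattay, Phys. Rev. E **49**, 325 (1994).

[2] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] E. Bogomolny, B. Georgeot, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **69**, 1477 (1992); J. Bolte, G. Steil and F. Steiner, ibid. **69**, 2188 (1992).

[4] M. Orel, arXiv:2607.03786.

[5] H. Bruus, C. Lewenkopf and E. Mucciolo, Phys. Rev. B **53**, 9968 (1996); P. Leboeuf and M. Sieber, Phys. Rev. E **60**, 3969 (1999).

[6] W. Luo and P. Sarnak, Publ. Math. IHÉS **81**, 207 (1995); P. Zhao, Commun. Math. Phys. **297**, 475 (2010); P. Sarnak and P. Zhao, arXiv:1303.6972.

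[7] B. Huang, arXiv:2612.22318; P. Zenz, arXiv:2612.24668.

[8] T. Watson, arXiv:0810.0425.

[9] W. Duke and E. Kowalski, Invent. Math. **139**, 1 (2000); J. Thorner and A. Zaman, arXiv:1906.07717; P. Humphries and J. Thorner, arXiv:2103.05634.

[10] Z. Nehari, *Conformal Mapping* (McGraw-Hill, 1952).

[11] D. Ramakrishnan, Ann. Math. **152**, 45 (2000).

[12] S. Gelbart and H. Jacquet, Ann. Sci. ÉNS **11**, 471 (1978); H. Jacquet and J. Shalika, Amer. J. Math. **103**, 777 (1981).

[13] X. Li, Int. Math. Res. Not. **2010**, 727.

[14] H. Iwaniec and E. Kowalski, *Analytic Number Theory* (AMS, 2004).

[15] J. Hoffstein and P. Lockhart, Ann. Math. **140**, 161 (1994).

[16] H. Iwaniec and P. Sarnak, Ann. Math. **141**, 301 (1995).

[17] H. Iwaniec, *Spectral Methods of Automorphic Forms* (AMS, 2002); J.-M. Deshouillers and H. Iwaniec, Invent. Math. **70**, 219 (1982).
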